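\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\so}{\mathfrak{so}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Up}{\mathrm{U}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\So}{\mathrm{So}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Cross products and the Toda flow]{Cross products and the diagonalization \\ of the Toda flow for arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez Torres and Tomei proved that every orthogonal conjugacy class of real symmetric matrices is covered by dense charts in which the Toda vector field is linear and diagonal. We give a short and elementary proof. Alternating cross products with spectral projections yields orthogonal eigenvectors that depend polynomially on the matrix. This one recursion inverts the charts, shows that their images are dense, and finds a chart around any given matrix. The constrained $\mathrm{QLU}$ factorization and the convergence of the flow, on which the original proof rests, become consequences.
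\end{abstract}
\maketitle

\section{Introduction}

In the variables of Flaschka \cite{Fl}, the equations of motion of the non-periodic Toda lattice \cite{T} take the Lax form
\begin{equation}\label{eq:Toda}
X'=[X,\pi_\so X],
\end{equation}
where $\pi_\so$ is the projection onto skew-symmetric matrices along upper triangular ones. The lattice corresponds to Jacobi matrices, for which Moser \cite{Mo} integrated the equation. Complete integrability persists for generic full symmetric matrices \cite{DLNT}. For every real diagonal matrix $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$, the vector field \eqref{eq:Toda} is tangent to the orthogonal conjugacy class
\[\cO=\{Q^T\Lambda Q\,|\,Q\in\So\}.\]

Charts that linearize the flow around its equilibria were introduced by Leite, Saldanha and Tomei \cite{LST} for tridiagonal matrices, and were extended to larger phase spaces in \cite{MT,LSMT,MT2}. These works assume that the spectrum is simple. When it is not, $\cO$ is a manifold of partial flags, on which the phase portrait was studied in \cite{CSS}. Mart\'inez Torres and Tomei \cite{MT3} recently found linearizing charts for arbitrary spectrum. Inside the group $\Lo$ of unit lower triangular matrices, they consider the affine subspace
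\[\Lo^\Lambda=\{L\in\Lo\,|\,L_{ij}=0\ \text{whenever}\ i\neq j\ \text{and}\ \lambda_i=\lambda_j\}.\]
The aim of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1]{MT3}}]\label{thm:main}
Every diagonal matrix $\Lambda$ in an orthogonal conjugacy class $\cO$ of real symmetric matrices has an open neighborhood $\cV^\Lambda\subset\cO$ with a diffeomorphism onto $\Lo^\Lambda$ that carries the Toda vector field to
\begin{equation}\label{eq:linear}
L'=[L,-\Lambda],\qquad\text{that is,}\qquad L_{ij}'=(\lambda_i-\lambda_j)L_{ij}.
\end{equation}
Each of the finitely many sets $\cV^\Lambda$ is dense in $\cO$, and together they cover $\cO$.
\end{theorem}

We use the same chart as \cite{MT3}. Let $\kappa(G)$ be the orthogonal factor in the $\mathrm{QR}$ factorization of an invertible matrix $G$, and set
\[\Psi:\Lo^\Lambda\longrightarrow\cO,\qquad \Psi(L)=\kappa(L)^T\Lambda\,\kappa(L).\]
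To invert $\Psi$ at $X\in\cO$, one has to select the right orthonormal basis in each eigenspace of $X$. The orthogonal projection onto the eigenspace of an eigenvalue $\mu$ is
\begin{equation}\label{eq:projection}
P_\mu=P_\mu(X)=\prod_{\nu\neq\mu}\frac{X-\nu\Id}{\mu-\nu},
\end{equation}
where $\nu$ runs over the other distinct eigenvalues. Let $e_1,\dots,e_n$ be the standard basis. For $j=1,\dots,n$ in turn, define $u_j,v_j\in\R^n$ by
\begin{equation}\label{eq:recursion}
x\cdot u_j=\det(v_1,\dots,v_{j-1},x,e_{j+1},\dots,e_n)\quad(x\in\R^n),\qquad v_j=P_{\lambda_j}u_j.
\end{equation}
In words, we start from the standard basis, and at step $j$ we replace the $j$-th vector by the cross product of the other $n-1$, projected onto the eigenspace of $\lambda_j$.

\begin{theorem}\label{thm:inverse}
The map $\Psi$ is a diffeomorphism from $\Lo^\Lambda$ onto the open set
\[\cV^\Lambda=\{X\in\cO\,|\,v_1,\dots,v_n\ \text{are all nonzero}\},\]
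and its inverse $\Phi$ is given by
\begin{equation}\label{eq:coordinates}
\Phi(X)_{ij}=\frac{v_i\cdot u_j}{|v_i|\,|v_j|}.
\end{equation}
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{MT3}, the only one we know of, has four parts. A constrained $\mathrm{QLU}$ factorization in the special linear group is built by an algorithm whose obstructions are tracked step by step. The factorization is pushed down to $\So$, and from there to $\cO$ through a fibration. The vector field is identified by means of Symes' solution formula \cite{Sy}. Finally, the covering property is deduced from a Lyapunov function, the hyperbolicity of the equilibria, and the decomposition of $\cO$ into stable manifolds.

The step of projecting a vector that is orthogonal to the previous eigenvectors comes from the algorithms in \cite[Section 3]{MT3}. Our contribution is to recast it as \eqref{eq:recursion}, which involves no system to solve and no division. It therefore makes sense for every $X\in\cO$, which gives density, and for every list of eigenvalues. The latter allows us to choose $\Lambda$ one entry at a time, which gives the covering property with no dynamics at all. This extends the use of row pivoting for simple spectrum in \cite[Proposition 3.1]{LSMT}.

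Theorem \ref{thm:main} is derived from Theorem \ref{thm:inverse} in Section \ref{sec:coordinates}, and Theorem \ref{thm:inverse} is proved at the start of Section \ref{sec:inverse}. The two closing subsections are not needed for this. They recover the factorization of \cite{MT3} and the complex and quaternionic versions of Theorem \ref{thm:main}.

\section{Cross products and diagonalizing coordinates}\label{sec:coordinates}

We work over $\R$ until Section \ref{ssec:complex}, and we impose no condition on the trace. Let $\Up$ be the group of upper triangular matrices with positive diagonal. By the Gram--Schmidt process, an invertible matrix is uniquely a product $G=\kappa(G)R$ with $\kappa(G)$ orthogonal and $R\in\Up$, and both factors are smooth in $G$. Changing the sign of a row of $Q$ does not affect $Q^T\Lambda Q$, so $\cO$ consists of all symmetric matrices having the eigenvalues of $\Lambda$, with the same multiplicities.

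The following lemma collects the identities satisfied by the recursion.

\begin{lemma}\label{lem:identities}
Let $X\in\cO$, and let $\lambda_1,\dots,\lambda_n$ be any list of eigenvalues of $X$, with arbitrary repetitions. With the convention $|v_0|=1$, the vectors in \eqref{eq:recursion} satisfy:
\begin{enumerate}[(a)]
\item $u_j\in|v_{j-1}|^2e_j+\mathrm{span}(e_1,\dots,e_{j-1})$;
\item $v_i\cdot u_j=0$ if $i<j$;
\item $v_i\cdot u_j=v_i\cdot v_j$ if $\lambda_i=\lambda_j$;
\item $v_1,\dots,v_n$ are pairwise orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
A determinant with two equal columns vanishes, so $u_j$ is orthogonal to $v_1,\dots,v_{j-1}$ and to $e_{j+1},\dots,e_n$. In particular (b) holds. Item (c) holds because $u_j-v_j$ is orthogonal to the eigenspace of $\lambda_j$. Item (d) follows from (b), (c) and the orthogonality of distinct eigenspaces. To finish (a), note that $u_1=e_1$, and that for $j>1$
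\[e_j\cdot u_j=\det(v_1,\dots,v_{j-1},e_j,\dots,e_n)=v_{j-1}\cdot u_{j-1}=|v_{j-1}|^2.\qedhere\]
\end{proof}

The next statement is known \cite[Proposition 1]{MT3}. We check it directly, by the classical device of differentiating a $\mathrm{QR}$ factorization (compare \cite{Sy} and \cite[Section 3.2]{LSMT}).

\begin{proposition}\label{pro:Toda}
The vector field \eqref{eq:linear} is tangent to $\Lo^\Lambda$, and $\Psi$ sends its trajectories to trajectories of the Toda vector field.
\end{proposition}

\begin{proof}
Tangency is clear from the entrywise form of \eqref{eq:linear}. Along a trajectory write $L=QR$ with $Q=\kappa(L)$, and let $X=Q^T\Lambda Q$. Multiplying $Q'R+QR'=\Lambda L-L\Lambda$ by $Q^T$ on the left and by $R^{-1}$ on the right gives
\[X=Q^TQ'+(R'R^{-1}+R\Lambda R^{-1}).\]
The first summand is skew-symmetric and the second is upper triangular. Hence $Q^TQ'=\pi_\so X$, and $X'=[X,Q^TQ']=[X,\pi_\so X]$.
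\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:inverse} and Proposition \ref{pro:Toda}, the map $\Phi:\cV^\Lambda\to\Lo^\Lambda$ is a diffeomorphism that carries the Toda vector field to \eqref{eq:linear}. Its domain contains $\Lambda=\Psi(\Id)$.

\smallskip
\emph{Density.} By \eqref{eq:projection} and \eqref{eq:recursion}, the function $p=|v_1|^2\cdots|v_n|^2$ on $\cO$ is a polynomial in the matrix entries, and $\cV^\Lambda=\{p\neq0\}$. Every element of $\So$ is the exponential of a skew-symmetric matrix $A$, so a given $X\in\cO$ is the point $X(1)$ of a curve $X(t)=\mathrm{e}^{-tA}\Lambda\mathrm{e}^{tA}$ in $\cO$. The function $p(X(t))$ is real analytic on $\R$ and nonzero at $t=0$, so its zeros are isolated. Thus $X(t)\in\cV^\Lambda$ for all $t\neq1$ close to $1$.

\smallskip
\emph{Covering.} Given $X\in\cO$, we choose the $\lambda_j$ while running \eqref{eq:recursion}. Suppose that $\lambda_1,\dots,\lambda_{j-1}$ have been chosen so that $v_1,\dots,v_{j-1}$ are nonzero. These vectors determine $u_j$, which is nonzero by Lemma \ref{lem:identities}(a). Since $\sum_\mu P_\mu=\Id$, there is an eigenvalue $\lambda_j$ with $v_j=P_{\lambda_j}u_j\neq0$. After $n$ steps, Lemma \ref{lem:identities}(d) shows that $v_1,\dots,v_n$ is an orthogonal basis of eigenvectors of $X$, with eigenvalues $\lambda_1,\dots,\lambda_n$. Therefore $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ lies in $\cO$, and $X\in\cV^\Lambda$.
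\end{proof}

\begin{example}
Take $\Lambda=\diag(\lambda,-2\lambda,\lambda)$ with $\lambda\neq0$. Then $\cO\cong\mathbb{RP}^2$ consists of the matrices $X=\lambda(\Id-3zz^T)$, where $z$ is a unit vector defined up to sign. Here $P_{-2\lambda}=zz^T$ and $P_\lambda=\Id-zz^T$, and the recursion reads
\begin{align*}
u_1&=e_1, & u_2&=(z_1z_2,\,1-z_1^2,\,0), & u_3&=z_2\,(0,\,-z_3,\,z_2),\\
v_1&=e_1-z_1z, & v_2&=z_2z, & v_3&=u_3.
\end{align*}
So $\cV^\Lambda$ is the affine plane $z_2\neq0$. For the representative with $z_2>0$, formula \eqref{eq:coordinates} gives
\[L_{21}=\frac{z_1}{\sqrt{1-z_1^2}},\qquad L_{31}=0,\qquad L_{32}=-\frac{z_3\sqrt{1-z_1^2}}{z_2}.\]
This inverts the chart computed in \cite[Example 1]{MT3}.
\end{example}

\begin{remark}
For $L=\Phi(X)$ and any eigenvalue $\mu$, formula \eqref{eq:coordinates} yields
\[\sum_{i\,:\,\lambda_i=\mu}L_{ij}^2=\frac{|P_\mu u_j|^2}{|P_{\lambda_j}u_j|^2}.\]
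Particular choices of $\lambda_j$ in the covering argument therefore give more.
\begin{itemize}
\item If $\lambda_j$ maximizes $|P_\mu u_j|$, as in partial pivoting, then $|L_{ij}|\leq1$ for all $i,j$. So the closed unit cubes of the charts already cover $\cO$.
\item If $\lambda_j$ is the largest $\mu$ with $P_\mu u_j\neq0$, then $L_{ij}=0$ whenever $\lambda_i>\lambda_j$. By \eqref{eq:linear}, the trajectory of $X$ tends to $\Lambda$ as $t\to+\infty$. This recovers the well-known convergence of the Toda flow and computes its limit.
\end{itemize}
\end{remark}

\section{The inverse of the chart}\label{sec:inverse}

Of the previous section, only Lemma \ref{lem:identities} enters the following proof.

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
The maps $\Psi$ and $\Phi$ are smooth, so it suffices to check that they are mutually inverse.

\smallskip
\noindent\underline{Step 1:} \emph{If $X\in\cV^\Lambda$, then $\Phi(X)\in\Lo^\Lambda$ and $\Psi(\Phi(X))=X$.}

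By Lemma \ref{lem:identities}(b), the matrix $\Phi(X)$ is lower triangular. By (c) and (d), $\Phi(X)_{ij}=\delta_{ij}$ whenever $\lambda_i=\lambda_j$. Hence $\Phi(X)\in\Lo^\Lambda$. Moreover $\Phi(X)=QR$, where $Q$ has rows $v_i/|v_i|$ and $R$ has columns $u_j/|v_j|$. Here $Q$ is orthogonal by (d) and $R\in\Up$ by (a), so $Q=\kappa(\Phi(X))$. Since $Xv_i=\lambda_iv_i$, we conclude that $X=Q^T\Lambda Q=\Psi(\Phi(X))$.

\smallskip
\noindent\underline{Step 2:} \emph{If $L\in\Lo^\Lambda$ and $X=\Psi(L)$, then $X\in\cV^\Lambda$ and $\Phi(X)=L$.}

Write $L=QR$ with $Q=\kappa(L)$, and put $q_j=Q^Te_j$ and $r_j=Re_j$. Then $Xq_i=\lambda_iq_i$ and $r_j=\sum_iq_iL_{ij}$, so the definition of $\Lo^\Lambda$ gives $P_{\lambda_j}r_j=q_j$. We claim that
\begin{equation}\label{eq:claim}
u_j=c_jr_j\quad\text{and}\quad v_j=c_jq_j\qquad\text{for some }c_j>0.
\end{equation}
Assume this for all indices smaller than $j$, and consider the vector
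\[w=R^{-1}u_j=L^{-1}Qu_j.\]
As $R^{-1}\in\Up$, item (a) shows that $w_i=0$ for $i>j$ and that $w_j>0$. By (b) and the inductive hypothesis, the entries $q_i\cdot u_j$ of $Qu_j$ vanish for $i<j$. As $L^{-1}$ is lower triangular, $w_i=0$ for $i<j$ as well. Thus $w=c_je_j$ with $c_j>0$, that is, $u_j=c_jr_j$. Applying $P_{\lambda_j}$ gives $v_j=c_jq_j$, which proves \eqref{eq:claim}. It follows that $X\in\cV^\Lambda$ and $\Phi(X)_{ij}=q_i\cdot r_j=L_{ij}$.
\end{proof}

\subsection{Recovering the constrained $\mathrm{QLU}$ factorization}

Let $\So_\Lambda$ be the centralizer of $\Lambda$ in $\So$, and let $\Sl$ be the special linear group.

\begin{corollary}[{\cite[Theorem 2]{MT3}}]
The product map $\So_\Lambda\times\Lo^\Lambda\times(\Up\cap\Sl)\to\Sl$ is a diffeomorphism onto the complement of the zero set of a polynomial.
\end{corollary}

\begin{proof}
For $G\in\Sl$ put $Z=\kappa(G)$ and $X=Z^T\Lambda Z$. If $G=KLU$ with factors in the three given sets, then $Z=K\kappa(L)$, and so $X=\Psi(L)$. Hence $X\in\cV^\Lambda$ and
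\[L=\Phi(X),\qquad K=Z\kappa(L)^T,\qquad U=(KL)^{-1}G.\]
Conversely, if $X\in\cV^\Lambda$, then these formulas define factors of determinant one that are smooth in $G$. They satisfy $K^T\Lambda K=\kappa(L)X\kappa(L)^T=\Lambda$, and $U\in\Up$ because $\kappa(KL)=Z=\kappa(G)$.

It remains to express the condition $X\in\cV^\Lambda$ by a polynomial in $G$. Run \eqref{eq:recursion} with the projections $P_\mu(\Lambda)$, and with each $e_k$ replaced by the $k$-th row $b_k$ of $G^{-1}$. Since $\det G=1$, the resulting vectors $\tilde v_j$ are polynomial in $G$. The matrix $(G^{-1}Z)^T$, whose columns are the $Z^Tb_k$, is lower triangular with positive diagonal, and $P_\mu(\Lambda)Z=ZP_\mu(X)$. By induction, $\tilde v_j$ is a positive multiple of $Zv_j$. So the condition is $|\tilde v_1|^2\cdots|\tilde v_n|^2\neq0$.
\end{proof}

\subsection{Complex and quaternionic Hermitian matrices}\label{ssec:complex}

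Theorem \ref{thm:main} is extended in \cite{MT3} to unitary conjugacy classes of Hermitian matrices over $\mathbb{C}$ or $\mathbb{H}$. Transposes become conjugate transposes, $x\cdot y=x^*y$, and scalars act on the right. The map $\pi_\so$ becomes the projection onto skew-Hermitian matrices along upper triangular matrices with real diagonal.

Our proof applies once the determinant is removed from \eqref{eq:recursion}. Clearing denominators in the column operations of \cite[Section 3.1]{MT3} suggests the replacement
\[u_j=T_{j-1}\cdots T_1e_j,\qquad v_j=P_{\lambda_j}u_j,\qquad T_j=|v_j|^2\,\Id-u_jv_j^*.\]
These vectors are polynomial in the real components of the entries of $X$, and $u_j$ involves only $\lambda_1,\dots,\lambda_{j-1}$. By induction, Lemma \ref{lem:identities}(a) holds with $|v_1|^2\cdots|v_{j-1}|^2$ as the coefficient of $e_j$. Item (b) follows by induction on $j$: for $i<k<j$ we have $v_i^*T_k=|v_k|^2v_i^*$, while $v_i^*T_i=0$ because $v_i^*u_i=|v_i|^2$. Items (c) and (d) follow as before.

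The proofs of Theorem \ref{thm:inverse}, Proposition \ref{pro:Toda} and Theorem \ref{thm:main} now carry over. In Step 1, the rows of $Q$ are $v_i^*/|v_i|$. In Proposition \ref{pro:Toda}, the matrix $R'R^{-1}+R\Lambda R^{-1}$ has real diagonal because $R$ and $\Lambda$ do. In the density argument, every unitary matrix is the exponential of a skew-Hermitian one.

\begin{thebibliography}{99}

\bibitem{CSS} Yu.~B. Chernyakov, G.~I. Sharygin and A.~S. Sorin, \emph{Bruhat order in the full symmetric $\mathfrak{sl}_n$ Toda lattice on partial flag space}, arXiv:1412.8116.

\bibitem{DLNT} P. Deift, L.~C. Li, T. Nanda and C. Tomei, \emph{The Toda flow on a generic orbit is integrable}, Comm. Pure Appl. Math. 39 (1986), 183--232.

\bibitem{Fl} H. Flaschka, \emph{The Toda lattice. II. Existence of integrals}, Phys. Rev. B 9 (1974), 1924--1925.

\bibitem{LSMT} R.~S. Leite, N.~C. Saldanha, D. Mart\'inez Torres and C. Tomei, \emph{Linearizing Toda and SVD flows on large phase spaces of matrices with real spectrum}, arXiv:2302.07144.

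\bibitem{LST} R.~S. Leite, N.~C. Saldanha and C. Tomei, \emph{An atlas for tridiagonal isospectral manifolds}, Linear Algebra Appl. 429 (2008), 387--402.

\bibitem{MT} D. Mart\'inez Torres and C. Tomei, \emph{An atlas adapted to the Toda flow}, arXiv:1909.02676.

\bibitem{MT2} D. Mart\'inez Torres and C. Tomei, \emph{Diagonalization of the Toda flow on conjugacy classes of matrices with simple spectrum}, arXiv:2509.13452.

\bibitem{MT3} D. Mart\'inez Torres and C. Tomei, \emph{Diagonalization of the Toda flow for arbitrary isospectral symmetric matrices}, arXiv:2608.07263.

\bibitem{Mo} J. Moser, \emph{Finitely many mass points on the line under the influence of an exponential potential -- an integrable system}, Lecture Notes in Phys. 38, Springer, 1975, 467--497.

\bibitem{Sy} W.~W. Symes, \emph{The QR algorithm and scattering for the finite nonperiodic Toda lattice}, Phys. D 4 (1982), 275--280.

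\bibitem{T} M. Toda, \emph{Wave propagation in anharmonic lattices}, J. Phys. Soc. Japan 23 (1967), 501--506.

\end{thebibliography}

\end{document}
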